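\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\def\omk{\omega_{\text{kinetic}}}
\def\oms{\omega_{\text{static}}}

\begin{document}

\title{THE THIRD POST-NEWTONIAN HAMILTONIAN OF TWO POINT MASSES
IN ANY NUMBER OF SPACE DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conservative near-zone Hamiltonian of two point masses is obtained through the 3rd post-Newtonian order, in isotropic form, for arbitrary masses and as an exact function of the space dimension $d$. Its coefficients are rational in $d$, apart from a single ratio of Gamma functions. For $\mathrm{Re}\,d>2$ its only singularities are simple poles at $d=4,6,8,\ldots$, which no canonical transformation removes. The known finite limit at $d=3$ follows by substitution, without any three-dimensional regularization. In every odd dimension $d\ge5$ the coefficients are rational numbers.
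\end{abstract}

\noindent{\it Keywords:} two-body problem, ADM formalism, post-Newtonian expansion, dimensional continuation

\section{Introduction}

The motion of two nonspinning compact bodies is commonly derived by treating them as point masses and continuing the space dimension $d$ to complex values. This procedure became important at the third post-Newtonian (3PN) order, where three-dimensional regularizations had left two coefficients, $\omk$ and $\oms$, undetermined. Damour, Jaranowski and Sch\"afer showed that the ADM Hamiltonian $H_{\rm 3PN}(d)$ has a finite limit at $d=3$, with $\omk=41/24$ and $\oms=0$ \cite{DJS01,DJS08}; see \cite{BDEF} for harmonic coordinates. They computed the difference between this limit and an earlier three-dimensional result. They did not give the function $H_{\rm 3PN}(d)$ in evaluated form. The same regulator has since been used at 4PN \cite{4PN}, at 5PN and 6PN \cite{56PN}, and at still higher orders for static masses \cite{static}, with results quoted at or near $d=3$.

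Less is known for general $d$. The 1PN Lagrangian is given in \cite{CDF,Chu}. Chu \cite{Chu} also treated the 2PN order, but evaluated the hardest integrals only near $d=3$. The dynamics through order $G^2$ is known for all velocities \cite{2PM}, and the $G^3$ amplitude has been reduced to $d$-dimensional master integrals \cite{BCTW}. The 3PN dynamics also requires the order $G^4$, where $\oms$ resides. We know of no result at that order for general $d$ beyond the test-mass limit.

Here we determine the complete 3PN Hamiltonian, up to a canonical transformation, for all $d$. We compute the terms of first order in the mass ratio directly, in a gauge where no three-loop integral occurs. The remaining terms follow from the mass dependence of the scattering angle \cite{Damour20}, a strategy introduced for $d=3$ in \cite{BDG}. The result contains the limit found in \cite{DJS01,DJS08} together with all orders in $d-3$, and it decides in which integer dimensions such a limit exists. As in those papers, we work in formal perturbation theory.

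\section{ADM formalism for two point masses in $d$ dimensions}

The speed of light and $16\pi G$ are set to one. We write
\be
n=d-2,\qquad \la=\frac n2,\qquad d_1=d-1,\qquad \kappa=\frac{4d_1}{n},\qquad c=\frac2\kappa .
\ee
For $a=1,2$ let $\delta_a=\delta({\bf x}-{\bf x}_a)$ and $r_a=|{\bf x}-{\bf x}_a|$. With $\cG=-\Delta^{-1}$, put $u_a=\cG\delta_a=\Gamma(\la)/(4\pi^{d/2}r_a^{n})$. We also set ${\bf x}_2-{\bf x}_1=r{\bf e}$ with $|{\bf e}|=1$, and $u=u_1({\bf x}_2)$. All integrals are defined by continuation in $d$. Scaleless integrals therefore vanish, and $u_a({\bf x}_a)=0$. For a spherical harmonic $\cY_\ell$ of degree $\ell$,
\be\label{poisson}
\cG\big(r_a^{\alpha}\cY_\ell\big)=-\frac{r_a^{\alpha+2}\,\cY_\ell}{(\alpha+2-\ell)(\alpha+d+\ell)} .
\ee
The Riesz formula (Eq.~(5) of \cite{DJS08}) and the reflection formula for $\Gamma$ give
\be\label{tau}
\int d^dx\,u_1^2u_2^2=-\frac{\tau\,u^3r^2}{2(n-1)(3n-2)},\qquad
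\tau:=2\pi\cot(\pi\la)\,\frac{\Gamma(3\la)}{\Gamma(\la)\Gamma(2\la)} .
\ee

We choose the gauge
\be\label{gauge}
g_{ij}=\psi^{2/\la}\hat g_{ij},\qquad \hat g=e^{h},\qquad h_{ii}=\pa_jh_{ij}=0,\qquad g_{ij}\pi^{ij}=0 ,
\ee
and put $\hat\pi^{ij}=\psi^{2/\la}\pi^{ij}$. Unlike in the usual ADM gauge, the transverse-traceless (TT) field $h$ is multiplied by the conformal factor. Add the $d$-dimensional Hamiltonian constraint \cite{DJS01} to the ADM energy with a multiplier $\chi$ that tends to $1$ at infinity. The reduced Hamiltonian is then the stationary value, with respect to $\psi$ and $\chi$, of
\be\label{func}
H=\int d^dx\,\Big(-\kappa\,\hat g^{ij}\pa_i\chi\,\pa_j\psi-\chi\psi\hat R+\chi\psi^{1-\kappa}\hat\pi^2\Big)
+\sum_a\frac\chi\psi\Big(m_a^2+\psi^{-2/\la}\hat g^{ij}p_{ai}p_{aj}\Big)^{1/2}\Big|_{{\bf x}_a}.
\ee
Indices of $\hat\pi$ are moved with $\hat g$. The momentum constraint is $-2\hat D_j\hat\pi^j{}_i=\sum_ap_{ai}\delta_a$. At $h=0$ its solution is $\hat\pi=\tp_1+\tp_2+\pi_{\rm TT}$, where $\pi_{\rm TT}$ is conjugate to $h$ and $\tp_a$ is the Bowen--York tensor
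\be\label{BY}
\tp_a^{ij}=-\frac{cd}{2}\,\frac{u_a}{r_a}\Big[2p_a^{(i}N^{j)}+({\bf p}_a\!\cdot{\bf N})(nN^iN^j-\delta^{ij})\Big],
\qquad {\bf N}=\frac{{\bf x}-{\bf x}_a}{r_a}.
\ee
The truncation $h=\pi_{\rm TT}=0$ underlies the skeleton model of \cite{FJS}. The conservative near-zone dynamics is obtained by eliminating $h$ and $\pi_{\rm TT}$, with time derivatives treated as perturbations.

\section{Closed form of the 3PN Hamiltonian}

We work in the centre-of-mass frame, with relative momentum $\boldsymbol{\mathsf p}$. Let $M=m_1+m_2$, $\mu=m_1m_2/M$, $\nu=\mu/M$, and
\be
\cE=\frac HM,\qquad \cE^2=1+2\nu(\gamma-1),\qquad \ve=\gamma^2-1,\qquad \xi=1-\frac1\cE,\qquad s=\frac{Hu}{\kappa}.
\ee
For $d=3$ one has $s=GH/(2r)$. The quantities $s$ and $\ve$ count as first order, so 3PN accuracy means total order four. A test particle in the Schwarzschild--Tangherlini metric, in isotropic coordinates, has squared momentum per unit mass
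\be
P(s,\gamma)=(1+s)^{2/\la}\Big[\gamma^2\Big(\frac{1+s}{1-s}\Big)^2-1\Big]=\ve+\sum_{k\ge1}P_ks^k .
\ee
In particular $P_1=4+\kappa\ve$ and $P_2=8+8/\la+(8+7/\la+2/\la^2)\ve$. Put $X=\ve P_2+(\la-\frac12)P_1^2$.

\step{Result.} {\it Through the 3PN order, and up to a canonical transformation, the conservative near-zone Hamiltonian is the solution $H(r,\boldsymbol{\mathsf p}^2)$ of}
\be\label{main}
\frac{\cE^2\boldsymbol{\mathsf p}^2}{\mu^2}=P(s,\gamma)+\delta^{(2)}s^2+\delta^{(3)}s^3+\delta^{(4)}s^4 ,
\ee
{\it where}
\begin{align}
\delta^{(2)}&=-\frac{\xi X}{\ve},\qquad\qquad
\delta^{(3)}=\frac{\nu\gamma\,(a_0+a_1\ve)}{\cE^2}+\frac{(3\la-1)P_1X\xi^2}{2\ve^2},\nonumber\\
\delta^{(4)}&=\nu a_2-2(4\la-1)\Big[a_0+\frac{4(4\la-1)(\la+1)}{\la}\Big]\nu^2
-\frac43(2\la-1)(4\la-1)(8\la-3)\,\nu^3, \label{deltas}
\end{align}
{\it and}
\begin{align}
a_0={}&\frac{4(2\la^5-5\la^4+20\la^3+8\la^2-15\la+2)}{\la(\la-1)^2}-\frac{3(3\la+1)}{\la-1}\,\tau,\nonumber\\
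a_1={}&\frac{2A_1}{9\la^3d_1(\la-1)^2(\la-2)^2}
-\frac{78\la^6-91\la^5-150\la^4+53\la^3+48\la^2-22\la-12}{2\la^3d_1(\la-1)(\la-2)}\,\tau,\label{as}\\
a_2={}&-\frac{4A_2}{9\la^3d_1(\la-1)(\la-2)^2}
+\frac{6(6\la^7-43\la^6+24\la^5+91\la^4-6\la^3-30\la^2+2\la+4)}{\la^3d_1(2\la-1)(\la-2)}\,\tau,\nonumber
\end{align}
{\it with}
\begin{align*}
A_1={}&148\la^{10}-484\la^9+1127\la^8-2293\la^7+512\la^6+3203\la^5\\
&-257\la^4-1050\la^3+54\la^2-24\la-72,\\
A_2={}&80\la^{10}-32\la^9+244\la^8-1412\la^7+2026\la^6+43\la^5\\
&-3115\la^4-1794\la^3+144\la^2-72\la-144 .
\end{align*}

The derivation has six steps. The first five concern the terms linear in the mass ratio.

\step{1st step: expansion in the mass ratio.} We expand about the exact field of body 1, as in self-force theory (compare \cite{Cheung}). Let $q=m_2/m_1$ and ${\bf p}={\bf p}_2/m_2$, and put $p_r={\bf e}\cdot{\bf p}$. In the first five steps $s$ stands for $m_1u/\kappa$, and the background fields are $\psi=1+s$, $\chi=1-s$.

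Body 1 alone does not excite $h$, because $\pa_iu_1\pa_ju_1$ has no TT part. Hence $h$, $\hat\pi$ and ${\bf p}_1=-m_2{\bf p}+O(m_2^2)$ are all $O(m_2)$. The coupling of $h$ to $\hat\pi$ in the momentum constraint and in \eqref{func} then affects $H$ only at order $m_2^3$. We write
\be
H=m_1+m_2\Big[\cH_0+q\big(\tfrac12p^2+\cH_1\big)+O(q^2)\Big],\qquad
\cH_0=\frac\chi\psi\big(1+\psi^{-2/\la}p^2\big)^{1/2}.
\ee
It suffices to know $\cH_1$ along the geodesics $\cH_0=\gamma$. On them $p^2=P$, and the velocity is ${\bf v}={\bf p}/(\gamma\Omega)$, where $\Omega=\psi^{2+2/\la}/\chi^2$.

The total energy is $H=m_1+m_2(\gamma-q\ve/2)+O(m_2q^2)$. Since $\pa_\gamma P=2\gamma\Omega$, this gives $p^2=P-q\gamma\Omega(\ve+P+2\cH_1)$. The left side of \eqref{main} equals $(1+2q\gamma)p^2$, and the variable $s$ in \eqref{main} is $(1+q\gamma)$ times the present one. The term linear in $\nu$ in \eqref{main} is therefore $\nu\gamma\Lambda$, with
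\be\label{Lam}
\Lambda\simeq2P-s\pa_sP-\Omega(\ve+P)-2\Omega\cH_1 .
\ee
Here $\simeq$ means equality up to total derivatives along geodesics, which canonical transformations remove. Use the parameter in which $\dot r=p_r$. Then $r\dot p_r=P-\la s\pa_sP-p_r^2$, and the derivative of $rs^kp_r^{2j-1}$ gives
\be\label{red}
s^kp_r^{2j}\simeq\frac{2j-1}{kn+2j-2}\,s^kp_r^{2j-2}\,(P-\la s\pa_sP),\qquad j,k\ge1 .
\ee
This rule eliminates $p_r$. We compute $\cH_1$ as a sum of eight terms, labelled (a)--(h).

\step{2nd step: the constraints.} For $h=\hat\pi=0$ the fields are $\psi=1+\sum_a\alpha_au_a/\kappa$ and $\chi=1-\sum_a\beta_au_a/\kappa$. The first term of \eqref{func} becomes $(\alpha_1\beta_2+\alpha_2\beta_1)u/\kappa$. The rest-mass term of body 1 becomes $m_1(1-\beta_2u/\kappa)/(1+\alpha_2u/\kappa)$.

At first order in $m_2$, stationarity gives $\alpha_1=\beta_1=m_1$, $\alpha_2=m_2\pa_\chi\cH_0=m_2\gamma/\chi$ and $\beta_2=-m_2\pa_\psi\cH_0$. Thus $\alpha_2+\beta_2=m_2\gamma W$, with $W$ given below. The second-order term $m_1\alpha_2(\alpha_2+\beta_2)u^2/\kappa^2$ yields
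\be
\cH^{\rm(a)}=\frac{\gamma^2Ws^2}{\chi},\qquad
W=\frac{2}{\psi\chi}+\frac1{\la\psi}\Big(1-\frac{\chi^2}{\gamma^2\psi^2}\Big).
\ee

Next consider $\int\chi\psi^{1-\kappa}(\tp_1+\tp_2)^2$. The weight is $\sum_jw_j(m_1u_1/\kappa)^j$, with $w_0=1$, $w_1=-\kappa$ and $w_2=(\kappa-1)(\kappa+2)/2$. The part with $\tp_1^2$ is scaleless. Put $l=(j+1)n$. Differentiation shows that $u_1^j\tp_1$ is the traceless part of $\pa_iV_k+\pa_kV_i$, where
\[
{\bf V}=\frac{cd\,u_1^{j+1}}{4l(l+2)}\big[(2l+n+4){\bf p}_1+nl({\bf N}\cdot{\bf p}_1){\bf N}\big].
\]
Integrating by parts, $\int u_1^j\tp_1\!\cdot\tp_2={\bf V}({\bf x}_2)\cdot{\bf p}_2$. Hence
\be
\cH^{\rm(b)}=-d\sum_{j=0}^2w_js^{j+1}\,\frac{(2l+n+4)p^2+nl\,p_r^2}{l(l+2)} .
\ee
From \eqref{BY},
\[
\tp_2^2=\Big(\frac{cd\,m_2u_2}{2r_2}\Big)^2\Big[\frac{(n+1)(n+4)}{d}p^2+n(n+3)\Big(({\bf p}\cdot{\bf N})^2-\frac{p^2}d\Big)\Big].
\]
The integral of $u_1\tp_2^2$ follows from \eqref{poisson}. For $u_1^2\tp_2^2$ we write the two terms as second derivatives of $u_2^2$ and use \eqref{tau}. With $\Pi=p_r^2-p^2/d$, the result is
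\begin{align}
\cH^{\rm(c)}={}&\frac{d(n+1)(n+4)}{2n^2}\,s^2p^2+\frac{nd^2(n+3)}{2(n+1)(n-2)}\,s^2\Pi\nonumber\\
&-\frac{w_2d^2\tau s^3}{2\kappa(n-1)}\Big[\frac{(n^2-1)(n+4)}{n^2d}p^2+\frac{3n(n+3)}{4(n+1)}\Pi\Big].
\end{align}

\step{3rd step: the TT field.} On the background, $\chi\psi=1-s^2$ has no term linear in $m_1$. All corrections to the static kinetic term $\frac14(\pa h)^2$ are thus of order $s^2h^2$, which is 4PN. The same holds for the back-reaction of $h$ through $\psi$ and $\chi$. This is why no three-loop integral occurs in the gauge \eqref{gauge}. It is the Hamiltonian counterpart of the factorization of static diagrams found in \cite{FMSST}.

The remaining TT terms of \eqref{func} are
\[
\int d^dx\,\Big[\pi_{\rm TT}^2-2m_1u_1\tp_2\!\cdot\pi_{\rm TT}+\tfrac14(\pa h)^2-m_2\,h\cdot S\Big],\qquad
S_{ij}=\tfrac12p_iv_j\delta_2+\frac{m_1\gamma W}{\kappa}\,\pa_{(i}u_1\pa_{j)}u_2 .
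\]
We have used that $u_1\tp_1$ has no TT part. Let $(\cdot\,,\cdot)$ be the $L^2$ product of TT parts. Eliminating $\pi_{\rm TT}$ and $h$ adds $m_2^2\big[(S,\cG S)+(Z,Z)\big]$ to the Lagrangian, where $Z=\cG\dot S+m_1u_1\tp_2/m_2$. It therefore adds $-m_1\big[(S,\cG S)+(Z,Z)\big]$ to $\cH_1$.

The term $(Z,Z)$ is already of 3PN order. In it we may put ${\bf v}={\bf p}$ and use the Newtonian acceleration ${\bf a}=-2ns\,{\bf e}/r$. Let $\pa_v={\bf v}\cdot\nabla$. Up to tensors without TT part, $Z=Z^{(0)}+Z^{(1)}+Z^{(2)}$, where
\be
Z^{(0)}_{ij}=-\tfrac12v_iv_j\pa_vu_2,\qquad Z^{(1)}_{ij}=v_{(i}a_{j)}u_2,\qquad
Z^{(2)}_{ij}=m_1\Big[\frac{u_1\tp_2^{ij}}{m_2}+c\,\cG\big(u_1\pa_v\pa_i\pa_ju_2\big)\Big].
\ee
Products of two factors centred on body 2 are scaleless.

The products with exactly one such factor need the field $f^{(m)}_{ij}=\cG^m(C_{ijK}\pa_K\delta)^{\rm TT}$, where $C$ is a constant symmetric tracefree tensor of rank $\ell$ and $K$ is a multi-index. In Fourier space this field is a tracefree Hessian of a harmonic on the unit sphere. Taking its double divergence gives
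\be\label{xxf}
x^ix^jf^{(m)}_{ij}=2c\,(n+\ell)(n+\ell+1)\,C_{ijK}\pa_i\pa_j\pa_K\,\cG^{m+2}\delta .
\ee
Below, a subscript $N$ or $v$ denotes contraction with ${\bf N}$ or ${\bf v}$. If $f_{NN}=r_2^\alpha\cY_\ell$, transversality fixes the tangential part of $f_{ij}N^j$ to be $(\alpha+d)r_2^\alpha\nabla_{\!S}\cY_\ell/[\ell(\ell+n)]$, where $\nabla_{\!S}$ is the gradient on the unit sphere. No other components are needed.

For $\ell=2$, \eqref{xxf} gives $f^{(1)}_{NN}=\eta\,C_{NN}u_2$ with $\eta=cd(n+3)/4$. In the cross term of $(S,\cG S)$, $f^{(1)}$ is contracted with $-u_1\pa_i\pa_ju_2$. By \eqref{poisson},
\be
\cH^{\rm(d)}=-\frac{W}{2\Omega}\,\frac{nd^2(n+3)}{2(n+1)(n-2)}\,s^2\Pi .
\ee

For the cross terms of $(Z,Z)$ we need $f^{(1)}\!\cdot\tp_2/m_2+c\,f^{(2)}_{ij}\pa_v\pa_i\pa_ju_2$. We take $C$ to be the tracefree part of $v_iv_jv_k$ for $Z^{(0)}$, and of $v_{(i}a_{j)}$ for $Z^{(1)}$. The expression then equals, respectively,
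\[
\frac{2cdn\eta\,u_2^2}{3r_2^2}\,v_N^2\big[(n+4)v_N^2-3v^2\big],\qquad
\frac{c\eta\,u_2^2}{3(n-2)r_2}\big[2(6-n)C_{Nv}-n(2n^2+5n-6)v_NC_{NN}\big].
\]
We apply \eqref{poisson}, evaluate at ${\bf x}_1$ where ${\bf N}=-{\bf e}$, and multiply by $m_1^2$ and $-2m_1^2$, respectively. This gives
\begin{align}
\cH^{\rm(e)}&=-\tfrac12n\Theta s^2\big[(n+4)(n+1)(n-2)p_r^4-3n^2p^2p_r^2+3p^4\big],\\
\cH^{\rm(f)}&=\Theta s^3\big[(n^2+16n+12)p^2-n(2n^3+3n^2-8n-6)p_r^2\big],
\end{align}
where $\Theta=z/[3d_1(\la-1)(\la-2)]$ and $z=(\la+1)(2\la+3)$.

\step{4th step: the two-loop integrals.} There remain the square of $\pa u_1\pa u_2$ in $(S,\cG S)$, and $(Z^{(2)},Z^{(2)})$. Let body 1 supply the momenta $\ell_1,\ell_2$ and body 2 the momenta $\ell_3,\ell_4$. The TT line carries $k=\ell_1+\ell_3=-\ell_2-\ell_4$, and $K=\ell_3+\ell_4$ is conjugate to $r{\bf e}$. Put $D_i=\ell_i^2$, $D_5=k^2$ and $t=K^2$.

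Let $L,L'$ be the parts of $\ell_3,\ell_4$ orthogonal to $k$. Then $L^2=D_3-(D_5+D_3-D_1)^2/(4D_5)$, and $L'^2$ follows by the exchange $1\leftrightarrow2$, $3\leftrightarrow4$. Define
\be
\cC_1=L\cdot L',\qquad \cC_2=\cC_1^2-\frac{L^2L'^2}{d_1},\qquad
\zeta=\frac c{D_3}+\frac c{D_5},\qquad \zeta'=\frac c{D_4}+\frac c{D_5},\qquad D_-=D_3-D_4 .
\ee
We denote by $\av{g}$ the two-loop integral of $g/(D_1D_2D_3D_4)$ at $t=1$, normalized by $\av{D_1D_4/D_5}=1$. The normalizing integral is the Fourier transform of $u^3$. Applying $-\Delta$ to \eqref{tau} shows that $\av{1}=\tau$.

For vectors orthogonal to $k$, the TT product of the symmetrized dyads $xy$ and $x'y'$ is
\[
\tfrac12\big[(x\cdot x')(y\cdot y')+(x\cdot y')(y\cdot x')\big]-(x\cdot y)(x'\cdot y')/d_1 .
\]
The first of our two integrals is therefore
\be
\cH^{\rm(g)}=-\kappa\gamma^2W^2s^3\av{\cC_2/D_5}.
\ee
The Fourier integrand of $Z^{(2)}$ is $im_1\big[v_{(i}\ell_{3j)}-\zeta\,(v\cdot\ell_3)\ell_{3i}\ell_{3j}\big]/(D_1D_3)$. Its square is $-m_1^2$ times a quadratic form in $v$. Let $T$ be the trace of this form and $Q$ its value at $v=K$. Use $2\ell_3\cdot\ell_4=1-D_3-D_4$, $2K\cdot\ell_{3,4}=1\pm D_-$, $K_\perp=L+L'$ and the exchange symmetry. Then
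\begin{align}
T={}&c(2\la+3)\av{\cC_1}-4c\av{\zeta L^2\cC_1}+\tfrac12\av{\zeta\zeta'\cC_2}-\av{D_3\zeta\zeta'\cC_2},\nonumber\\
Q={}&\frac{4\la+1}{2d_1}\av{\cC_2}+c\av{D_3\cC_2/D_4}-\av{\zeta\cC_2}+\tfrac14\av{(1-D_-^2)\zeta\zeta'\cC_2}\label{TQ}\\
&+2c\av{[2-(1+D_-)\zeta]L^2\cC_1}+\frac{c(2\la+3)}{d_1}\av{L^2L'^2}.\nonumber
\end{align}
The form equals $Av^2+(Q-A)(K\cdot v)^2/t$, with $A=(T-Q)/d_1$. Since $\cG u^3=-u^3r^2/[2(n-1)(3n-2)]$, its transform to position space gives
\be
\cH^{\rm(h)}=\kappa^3s^3\Big[Ap^2-\frac{Q-A}{2(n-1)}\,(p^2-3np_r^2)\Big].
\ee

Integration by parts reduces every $\av g$ to $\av1$, $\av{D_1D_4/D_5}$ and the mirror image of the latter \cite{CT}. We extract the coefficients by Baikov's method \cite{Baikov}. In the variables $D_i$ the integration measure is proportional to $t^{-\la}\cB^{\la-1}$, where $\cB=4D_5(L^2L'^2-\cC_1^2)$. Only two restrictions of this polynomial are needed:
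\begin{align*}
\cB\big|_{D_1=D_2=0}&=-t^2D_5-t(D_5-D_3)(D_5-D_4),\\
\cB\big|_{D_2=0}&=(D_1D_4-tD_5)(t+D_5-D_1-D_4)+D_3(D_5-D_4)(t-D_1).
\end{align*}
The coefficients are then given, at $t=1$, by the following rules.

(i) For the coefficient of $\tau$, take the constant term of $g\cB^{\la-1}$ in $D_1,\ldots,D_4$. Integrate it over $-1<D_5<0$ and divide by $\Gamma(\la)^2/\Gamma(2\la)$. Only Beta integrals occur.

(ii) For the rational part, take the constant term of $gD_5\cB^{\la-1}/(D_1D_4)$ in $D_2,D_3,D_5$. Integrate it over the triangle $D_1,D_4>0$, $D_1+D_4<1$, and divide by $\Gamma(\la)^3/\Gamma(3\la)$. Add the same quantity for the mirror image of $g$.

Each of these three functionals annihilates total derivatives, takes the value one on its own master integral, and vanishes on the other two. They therefore give the reduction coefficients. For (ii) the binomial theorem gives, at $D_2=D_3=0$,
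\be\label{dir}
\int dD_1\,dD_4\,D_1^iD_4^j\,[D_5^m]\,\cB^{\rho-1}
=\Gamma(\rho)^2\sum_{b=0}^m\frac{(-1)^b\,\Gamma(\rho+i-b)\,\Gamma(\rho+j-b)}{b!\,(m-b)!\,\Gamma(\rho-b)\,\Gamma(3\rho+i+j-b-m)},
\ee
where $[D_5^m]$ extracts a Taylor coefficient.

The factors $\cC_1,\cC_2$ can be removed beforehand. At fixed $D_i$ we have $\pa_t\cC_1=\frac12$, so that
\[
\pa_t\cB^\la=-4\la D_5\,\cC_1\cB^{\la-1},\qquad
\pa_t^2\cB^{\la+1}=8(\la+1)d_1D_5^2\,\cC_2\cB^{\la-1}.
\]
After integration, $\pa_t$ acts on a pure power of $t$. Hence, for $g$ homogeneous of degree $\sigma$ in the $D_i$,
\be\label{rod}
\av{g\,\cC_1}=-\frac{3\la+\sigma}{4\la}\Big\langle\frac{g\cB}{D_5}\Big\rangle,\qquad
\av{g\,\cC_2}=\frac{(3\la+\sigma+1)(3\la+\sigma+2)}{8(\la+1)d_1}\Big\langle\frac{g\cB^2}{D_5^2}\Big\rangle .
\ee
For example, $g=1/D_5$ requires \eqref{dir} with $\rho=\la+2$, $i=j=-1$, $m=2$, and gives
\[
\av{\cC_2/D_5}=\frac{\la^2(\la+1)}{4d_1}\Big[\frac{\la}{2(\la+1)}-\frac{3\la+1}{\la}+\frac{3\la(3\la+1)}{2(\la-1)^2}\Big]
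-\frac{3\la(3\la+1)}{16d_1(\la-1)}\,\tau .
\]
The same rules give all the integrals required:
\begin{align*}
\av{\cC_2}&=-\frac{\la+2}{12}+\frac{(3\la+1)(3\la+2)}{16d_1^2}\,\tau,\\
\av{\cC_2/D_5}&=\frac{\la(2\la^4+7\la^3+6\la^2-2\la-1)}{4d_1(\la-1)^2}-\frac{3\la(3\la+1)}{16d_1(\la-1)}\,\tau,\\
\av{D_3\cC_2/D_4}&=\frac{\la^2z}{12d_1(\la-1)},\\
\av{\zeta\cC_2}/c&=\frac{\la^2(2\la^2+3\la-1)}{4(\la-1)^2}-\frac{3\la^2(3\la+1)}{16d_1(\la-1)}\,\tau,\\
\av{\zeta\zeta'\cC_2}/c^2&=-\frac{\la^3(2\la-1)(3\la-1)(4\la+7)}{6d_1(\la-2)^2}+\frac{3\la^2(\la-1)(3\la-1)}{8d_1(\la-2)}\,\tau,\\
\av{D_3\zeta\zeta'\cC_2}/c^2&=\av{\zeta\cC_2}/c-\frac{\la^2(2\la-1)z}{12(\la-1)(\la-2)},\\
\av{D_-^2\zeta\zeta'\cC_2}/c^2&=-2\av{\cC_2}+\frac{\la z}{d_1}\Big[\frac{\la}{3(\la-1)}-\frac{(\la+2)(4\la+1)}{18(\la-2)}\Big],\\
\av{\cC_1}&=-\frac12+\frac38\,\tau,\\
\av{L^2\cC_1}&=-\frac{2\la^2+3\la-1}{24(\la-1)}+\frac{3\la+1}{32d_1}\,\tau,\\
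\av{\zeta L^2\cC_1}/c&=\frac{4\la^4-9\la^2+2\la-2}{8(\la-1)(\la-2)}-\frac{3(\la-1)}{32}\,\tau,\\
\av{D_-\zeta L^2\cC_1}/c&=-\frac{2\la^4-3\la^3-9\la^2+\la+5}{24(\la-1)(\la-2)}+\frac{3\la+1}{32d_1}\,\tau,\\
\av{L^2L'^2}&=-\frac{d_1}{24}+\frac{\la+1}{32d_1}\,\tau .
\end{align*}
Put $y_1=(3\la+1)/(\la-1)$, $y_2=(3\la-1)(\la-1)/(\la-2)$ and $y_3=(\la-1)^2(\la-2)^2$. Then \eqref{TQ} becomes
\begin{align*}
d_1^3T={}&-\frac{\la}{12y_3}\big(16\la^9+38\la^8-113\la^7-211\la^6+334\la^5+392\la^4-306\la^3-282\la^2+96\la+72\big)\\
&+\frac{3\la\tau}{16}\big[20\la^3+38\la^2+26\la+6+\la^3(y_1+y_2)\big],\\
d_1^3Q={}&-\frac1{72y_3}\big(64\la^{10}+168\la^9-390\la^8-1035\la^7+660\la^6+2175\la^5\\
&\qquad\qquad-34\la^4-1146\la^3-54\la^2+216\la+24\big)\\
&+\frac{\tau}{32d_1}\big[24\la^5+121\la^4+183\la^3+112\la^2+28\la+2+6\la^3d_1^2y_1+3\la^4d_1y_2\big].
\end{align*}

\step{5th step: summation.} We insert (a)--(h) into \eqref{Lam}, apply \eqref{red}, and expand to total order four. The outcome has the form
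\[
\Lambda=\Lambda_2s^2+(a_0+a_1\ve)s^3+a_2s^4 .
\]
It is the sum of five groups of terms.

The explicit terms of \eqref{Lam}, with (a), (b) and the first term of (c), combine into
\[
2P-s\pa_sP-\Omega\ve-(1+c_1s+c_2s^2+c_3s^3)P+2(s+s^2+s^3)(P-\la s\pa_sP)-\frac{2\Omega\gamma^2Ws^2}{\chi},
\]
where $c_1=-2-2/\la$, $c_2=2\la+1$ and $c_3=8\la+22+(88\la^2+48\la+8)/(3\la^3)$. The term linear in $s$ cancels, and this group contributes
\begin{align*}
\Lambda_2&:\ 4-8\la-(7+10\la)\ve, &
a_1&:\ -56\la-76-\frac{136\la^2+48\la+8}{3\la^3},\\
a_0&:\ \frac8\la-40-48\la, &
a_2&:\ -160\la-248-\frac{580\la^2+168\la+32}{3\la^3}.
\end{align*}
The second term of (c), with (d), (e) and (f), contributes
\begin{gather*}
\Lambda_2:\ -\frac{z\ve^2}{2\la},\qquad
a_1:\ \frac{2\Theta}{3\la}(22\la^4-45\la^3-10\la^2-33\la-18),\\
a_2:\ -\frac{16\Theta}{3}(2\la^4-14\la^3+16\la^2+47\la+21).
\end{gather*}
With $y_4=(\la+1)(3\la+1)(3\la+2)\tau/(\la^3d_1^2)$, the last term of (c) contributes
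\[
a_1:\ \frac{y_4}2(\la+1)(2\la^2+7\la+2),\qquad
a_2:\ -\frac{2y_4}{2\la-1}(2\la^5+\la^4-13\la^3-9\la^2+5\la+2).
\]
Term (g) contributes $8\kappa\av{\cC_2/D_5}\,(1,\ 1+1/\la,\ 4+6/\la)$ to $(a_0,a_1,a_2)$. Term (h) contributes
\[
a_1:\ -2\kappa^3A,\qquad a_2:\ -2\kappa^3\Big[4A-\frac{2\la(Q-A)}{2\la-1}\Big].
\]
Adding the five groups gives \eqref{as}.

\step{6th step: arbitrary masses.} Write the right side of \eqref{main} as $\ve F(s)$, and let $\hat P_k$ be its coefficient of $s^k$. The scattering angle at impact parameter $b$ is
\[
\theta=-\int_b^\infty \frac{b\,d\varrho}{\sqrt{\varrho^2-b^2}}\,\frac{d\ln F}{d\varrho},\qquad \varrho=r\sqrt F .
\]
Lagrange inversion of $\varrho(r)$ gives (compare \cite{KP} for $d=3$)
\be\label{angle}
\theta=\sum_{k\ge1}\frac{\sqrt\pi\,\Gamma(k\la+\frac12)}{\Gamma(k\la)}\,X_k\Big(\frac{s|_{r=b}}{\ve}\Big)^k,\qquad
X_k=\frac{\ve^k}{k\la}\,[s^k]F^{k\la}.
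\ee
Explicitly, $X_1=\hat P_1$, $X_2=\ve\hat P_2+(\la-\frac12)\hat P_1^2$, and
\begin{align*}
X_3&=\ve^2\hat P_3+(3\la-1)\big[\ve\hat P_1\hat P_2+\tfrac16(3\la-2)\hat P_1^3\big],\\
X_4&=\ve^3\hat P_4+(4\la-1)\big[\ve^2(\hat P_1\hat P_3+\tfrac12\hat P_2^2)+(2\la-1)\ve\hat P_1^2\hat P_2
+\tfrac1{12}(2\la-1)(4\la-3)\hat P_1^4\big].
\end{align*}
This system is triangular, so the angle determines the isotropic form uniquely. In particular \eqref{main} does not depend on the gauge \eqref{gauge}.

We now use the argument of \cite{Damour20}, which does not depend on $d$. By Lorentz invariance and dimensional analysis, the term of order $G^k$ in the momentum transfer is $m_1m_2\,u^k|_{r=b}$ times a homogeneous polynomial of degree $k-1$ in the masses. This polynomial is symmetric, and its coefficients depend only on $\gamma$ and $d$.

The same holds for the near-zone part alone. Indeed, in the expansion by regions \cite{BS} for small velocity, each radiation-zone loop brings a factor $v^d$ times an integer power of $v$. For generic $d$ the near-zone part is thus the part with integer powers, and it has the same mass dependence as the whole.

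The momentum transfer equals $2\mu\sqrt\ve\,\cE^{-1}\sin(\theta/2)$, and $\cE^2$ is affine in $\nu$. It follows that $\cE^{k-1}X_k$ is a polynomial in $\nu$ of degree at most $(k-1)/2$. Let $X_k^0$ and $X_k'$ be the value and the $\nu$-derivative at $\nu=0$. Then $X_1=X_1^0$ and
\be\label{poly}
X_2=\frac{X}{\cE},\qquad X_3=X_3^0+\frac{\nu X_3'}{\cE^2},\qquad
X_4=\frac12\Big(\frac3\cE-\frac1{\cE^3}\Big)X_4^0+\frac{\nu X_4'}{\cE^3}.
\ee
The $X_k^0$ follow from $P$, and the $X_k'$ from $\gamma\Lambda$. We solve \eqref{poly} successively for $\hat P_2,\hat P_3,\hat P_4$, using $\nu(\gamma-1)/\cE^2=\xi-\xi^2/2$. In $\hat P_4$ the terms proportional to $\nu^2/\ve$ cancel, and at 3PN accuracy we may then set $\ve=0$. This gives \eqref{deltas} and completes the derivation.

Equation \eqref{poly} also tests the first five steps for every $d$. It requires that $\Lambda$ have no term linear in $s$, and that $\Lambda_2=-X/[\gamma(\gamma+1)]$. Expanding the latter gives $4-8\la-(7+10\la)\ve-z\ve^2/(2\la)$. Both conditions agree with the 5th step, where they were not used.

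\section{The Hamiltonian at integer dimensions}

For $\mathrm{Re}\,d>2$, the functions \eqref{as} can be singular only at $\la=\frac12$ and at positive integers $\la$.

\step{Three dimensions.} Near $\la=\frac12$ one has $\tau\approx-\frac{\pi^2}{2}(2\la-1)$. This zero cancels the denominator $2\la-1$ in $a_2$, so the limit exists:
\be
a_0=-40,\qquad a_1=-196,\qquad a_2=-\frac{2560}3+\frac{41\pi^2}2 .
\ee
Write $\theta/2=\sum_k\theta_k/j^k$, where $j$ is the angular momentum divided by $GM\mu$. Equation \eqref{angle} gives, to 3PN accuracy,
\begin{align*}
\theta_3-\theta_3\big|_{\nu=0}&=-8\nu\,\ve^{1/2}+(8\nu^2-36\nu)\,\ve^{3/2},\\
\frac{\theta_4}\pi&=\frac{105}8-\frac{15}4\nu+\Big[\frac{315}8+\Big(\frac{123\pi^2}{256}-\frac{109}2\Big)\nu+\frac{45}8\nu^2\Big]\ve .
\end{align*}
These agree with the large-$j$ expansion of Eqs.~(45)--(46) of \cite{BD}, which rest on the Hamiltonian of \cite{DJS01}. A nonzero $\oms$ would shift $a_2$ by $-32\,\oms$, so we recover $\oms=0$. The value of $\omk$ is not an independent output here, since it is fixed by the Lorentz invariance used in the 6th step.

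\step{Odd dimensions $d\ge5$.} Here $\tau=0$ and no denominator vanishes. The Hamiltonian is finite, and all coefficients in \eqref{main} are rational. For $d=5$,
\be
a_0=\frac{1756}{3},\qquad a_1=\frac{11750}9,\qquad a_2=\frac{91288}{27}.
\ee
Among odd dimensions, a term in $\pi^2$ thus occurs only for $d=3$.

\step{Four dimensions.} Near $\la=1$ one has $\tau=4/(\la-1)+10+\ldots$. All double poles cancel and $a_0$ is finite, while
\be\label{d4}
a_1\approx\frac{400}{9(\la-1)},\qquad a_2\approx\frac{640}{3(\la-1)} .
\ee
These residues can be obtained independently from the region of small $k$ in $(Z,Z)$. There $m_2\dot S_{ij}\to\frac14\dddot I_{ij}$, where $I_{ij}$ is the tracefree Newtonian quadrupole moment. The angular average of the TT projector on tracefree tensors is $5/9$. The Lagrangian therefore has the infrared pole $5\,\dddot I_{ij}\dddot I_{ij}/[2304\pi^2(\la-1)]$.

For $d=4$, Newtonian motion gives $\dddot I_{ij}\dddot I_{ij}=512\,m_2^2s^2(p^2-p_r^2)/r^2$, and $m_1/r^2=24\pi^2s$. The residue of $\Lambda$ is then
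\[
\tfrac{160}3s^3(p^2-p_r^2)\simeq\tfrac{400}9\ve s^3+\tfrac{640}3s^4,
\]
in agreement with \eqref{d4}. In this dimension the radiation zone also contributes at 3PN order. Its integral $\int d^dk\,(2\pi)^{-d}(k^2-\omega^2)^{-1}$ has the opposite pole, $-\omega^2/[16\pi^2(\la-1)]$.

\step{Even dimensions $d\ge6$.} At each integer $\la\ge2$ the 2PN coefficient $a_0$ has a simple pole, with nonzero residue
\be
-\frac{6(3\la+1)\,\Gamma(3\la)}{(\la-1)\,\Gamma(\la)\,\Gamma(2\la)} .
\ee
At $d=6$ the double poles of $a_1$ and $a_2$ cancel, and the residues of $(a_0,a_1,a_2)$ in $\la$ are $(-840,-1659,-3948)$. For larger even $d$ the only singularities are the simple poles of $\tau$. Radiation-zone terms begin at relative order $v^{d+2}$ and cannot cancel these poles. They are ultraviolet, in line with the running tidal couplings of black holes in these dimensions \cite{KS}.

\medskip
By \eqref{angle}, the poles in even dimensions appear in the scattering angle, so no canonical transformation can remove them. We conclude that, for an integer $d\ge3$, dimensional continuation gives a finite 3PN near-zone Hamiltonian of two point masses if and only if $d$ is odd.

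\begin{thebibliography}{99}

\bibitem{DJS01}
T.~Damour, P.~Jaranowski and G.~Sch\"afer, {\em Phys.\ Lett.\ B} {\bf 513}, 147 (2001).

\bibitem{DJS08}
T.~Damour, P.~Jaranowski and G.~Sch\"afer, arXiv:0804.2386.

\bibitem{BDEF}
L.~Blanchet, T.~Damour and G.~Esposito-Far\`ese, {\em Phys.\ Rev.\ D} {\bf 69}, 124007 (2004).

\bibitem{4PN}
T.~Damour, P.~Jaranowski and G.~Sch\"afer, {\em Phys.\ Rev.\ D} {\bf 89}, 064058 (2014);
P.~Jaranowski and G.~Sch\"afer, arXiv:1303.3225 and arXiv:1508.01016.

\bibitem{56PN}
R.~A.~Porto and M.~M.~Riva, arXiv:2604.09545;
{\em Gravitational two-body dynamics at sixth post-Newtonian order}, arXiv:2612.40501;
{\em Local conservative dynamics of binary systems at sixth post-Newtonian order}, arXiv:2612.41164.

\bibitem{static}
G.~Brunello {\em et al.}, arXiv:2604.14134;
Z.~Liu and X.-B.~Yuan, arXiv:2610.40462;
R.~Monteiro, arXiv:2611.03511 and arXiv:2612.38792.

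\bibitem{CDF}
V.~Cardoso, O.~J.~C.~Dias and P.~Figueras, {\em Phys.\ Rev.\ D} {\bf 78}, 105010 (2008).

\bibitem{Chu}
Y.-Z.~Chu, {\em Phys.\ Rev.\ D} {\bf 79}, 044031 (2009).

\bibitem{2PM}
A.~Koemans Collado, P.~Di Vecchia and R.~Russo, arXiv:1904.02667;
A.~Cristofoli, P.~H.~Damgaard, P.~Di Vecchia and C.~Heissenberg, arXiv:2003.10274.

\bibitem{BCTW}
A.~Brandhuber, G.~Chen, G.~Travaglini and C.~Wen, arXiv:2108.04216.

\bibitem{Damour20}
T.~Damour, {\em Phys.\ Rev.\ D} {\bf 102}, 024060 (2020);
see also J.~Vines, J.~Steinhoff and A.~Buonanno, {\em ibid.} {\bf 99}, 064054 (2019).

\bibitem{BDG}
D.~Bini, T.~Damour and A.~Geralico, {\em Phys.\ Rev.\ Lett.} {\bf 123}, 231104 (2019).

\bibitem{FJS}
G.~Faye, P.~Jaranowski and G.~Sch\"afer, {\em Phys.\ Rev.\ D} {\bf 69}, 124029 (2004).

\bibitem{Cheung}
C.~Cheung, J.~Parra-Martinez, I.~Z.~Rothstein, N.~Shah and J.~Wilson-Gerow, {\em Phys.\ Rev.\ Lett.} {\bf 132}, 091402 (2024).

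\bibitem{FMSST}
S.~Foffa, P.~Mastrolia, R.~Sturani, C.~Sturm and W.~J.~Torres Bobadilla, {\em Phys.\ Rev.\ Lett.} {\bf 122}, 241605 (2019).

\bibitem{CT}
K.~G.~Chetyrkin and F.~V.~Tkachov, {\em Nucl.\ Phys.\ B} {\bf 192}, 159 (1981).

\bibitem{Baikov}
P.~A.~Baikov, {\em Phys.\ Lett.\ B} {\bf 385}, 404 (1996).

\bibitem{KP}
G.~K\"alin and R.~A.~Porto, {\em JHEP} {\bf 01}, 072 (2020).

\bibitem{BS}
M.~Beneke and V.~A.~Smirnov, {\em Nucl.\ Phys.\ B} {\bf 522}, 321 (1998).

\bibitem{BD}
D.~Bini and T.~Damour, {\em Phys.\ Rev.\ D} {\bf 96}, 064021 (2017), arXiv:1706.06877.

\bibitem{KS}
B.~Kol and M.~Smolkin, {\em JHEP} {\bf 02}, 010 (2012).

\end{thebibliography}
\end{document}
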